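\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[Optimal quantitative isoperimetric inequalities]{Optimal quantitative isoperimetric inequalities for probability measures with log-convex radial part}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider rotationally invariant probability measures on $\R^n$ whose radial part has a log-convex density. For every mass and every asymmetry we determine the least isoperimetric deficit up to absolute constants, with no assumption of smoothness or strict convexity. For $n=1$ this is the optimal form of an inequality of Feo, Posteraro and Roberto. For $n\geq2$ a new term appears, which passes from quadratic to linear in the asymmetry as the dimension grows. We also find the exact constant for small asymmetry and an exact formula for unimodal densities on the line, symmetric or not. For sets of small measure, the estimates extend to Cauchy and stretched exponential measures on $\R^n$.
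\end{abstract}

\maketitle

\section{Introduction}

Once the sets of least perimeter in a probability space are known, one may ask how close to them a set of almost least perimeter has to be. The excess of perimeter of a set $E$ is its \emph{deficit} $\delta(E)$, and the measure of its symmetric difference with an extremal set is its \emph{asymmetry} $\lambda(E)$. For the Gaussian measure, lower bounds on $\delta$ in terms of $\lambda$ go back to Cianchi, Fusco, Maggi and Pratelli \cite{CFMP}. A quadratic bound independent of the dimension is due to Barchiesi, Brancolini and Julin \cite{BBJ}. On the line, de Castro \cite{dC} solved the problem for symmetric log-concave measures.

Feo, Posteraro and Roberto \cite{FPR} studied the heavy-tailed case, namely even probability densities $f$ on $\R$ that are strictly log-convex on $(0,\infty)$. Here the extremal sets of measure $p<1/2$ are complements of symmetric intervals \cite{BH}. Let $F$ be the distribution function and $J=f\circ F^{-1}$. If $J$ is of class $C^2$ on $(0,1/2)$ and $J''$ is bounded away from zero on each $[p/2,1/2)$, their main theorem \cite[Theorem 4.7]{FPR} states that
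\begin{equation}\label{FPR}
\delta(E)\geq c(p)\left[(1-\lambda)^2+(1-2p)\right]\lambda^2
\end{equation}
for sets of measure $p\leq1/2$ and asymmetry $\lambda$. The bracket accounts for the existence of two different extremal sets at $p=1/2$. Under three more conditions on $J$, the theorem also gives $\delta(E)\geq c'\lambda^2$ for sets that do not contain the origin. The authors point out that $c(p)$ is not optimal, and they expect weaker hypotheses to suffice.

\medskip

The aim of this paper is to find the optimal inequality, with log-convexity as the only hypothesis and in every dimension. Let $X$ be a rotationally invariant random vector in $\R^n$ such that $|X|$ has a log-convex density $g$. Let $r(t)$ be the radius that $|X|$ exceeds with probability $t$, set $K(t)=g(r(t))$, and define
$$
\omega_p(h)=K(p+h)+K(p-h)-2K(p)+\min\left\{K'(p^-)h,\ \frac{(n-1)h^2}{K(p)r(p)^2}\right\}.
$$
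Our main result (Theorem \ref{main}) is that the least deficit of a set of measure $p\le1/2$ and asymmetry $\lambda$ is
$$
\min\left\{\omega_p(\lambda),\ K(1-p)-K(p)+\omega_{1-p}(2p-\lambda)\right\},
$$
up to absolute constants in front and in the argument of $\omega$. These constants do not depend on the measure, the dimension, $p$ or $\lambda$.

Sections \ref{sec:def} and \ref{sec:iso} contain the tools. In Section \ref{sec:line} we solve the problem exactly on the line, assuming only that the density is continuous, positive and unimodal. The main theorem is proved in Section \ref{sec:main}. In Section \ref{sec:best} we give a necessary and sufficient condition for \eqref{FPR} and the order of its best constant. We also identify the exact constant in front of $\lambda^2$ as $\lambda\to0$. For $n\geq2$ the measures above have a density that is unbounded at the origin. Section \ref{sec:tails} transfers the estimates to bounded heavy-tailed densities such as $(1+|x|)^{-n-\alpha}$; there we treat only sets of small measure.

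\medskip

In dimension $n\geq 2$ the closest earlier work is that of Howe \cite[Section 2]{Howe}, which identifies the extremal sets for our class but does not address stability. From it we take the use of the volume as a coordinate, Jensen's inequality over the rays, the argument for Lemma \ref{dichotomy}, and the idea of comparing with a convex model. What we add is a way to use the radial and the tangential parts of the perimeter together without loss. Quadratic stability is known for several weights of infinite mass. Fusco and La Manna \cite{FL} treat negative powers of $|x|$ and increasing log-convex weights, for which balls are extremal by Chambers' theorem \cite{Ch}. Homogeneous weights on cones are treated in \cite{CGPRS}.

\section{Log-convex radial parts: definition and basic properties}\label{sec:def}

Let $n\geq1$ and let $\sigma$ be the uniform probability measure on $\Sp=S^{n-1}$, where $S^0=\{-1,1\}$. The perimeter of a Borel set $E$ with respect to $d\mu=f\,dx$ is
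$$
P(E)=\int_{\partial^ME}f\,d\mathcal H^{n-1},
$$
where $\partial^M E$ is the essential boundary. All our densities are continuous with values in $(0,\infty]$. Thus a set with $P(E)<\infty$ has locally finite Euclidean perimeter. We refer to \cite{AFP} for the theory of such sets, and we identify sets that differ by a null set.

\begin{definition}[The class $\mathcal L_n$]
A probability measure $\mu$ on $\R^n$ belongs to $\mathcal L_n$ if its density is $g(|x|)/(|\Sp|\,|x|^{n-1})$, with $g$ positive and log-convex on $(0,\infty)$.
\end{definition}

The class $\mathcal L_1$ contains all the measures of \cite[Theorem 4.7]{FPR}. Define $r(t)$ by $\int_{r(t)}^\infty g=t$, and put $K(t)=g(r(t))$. Then
\begin{equation}\label{rK}
r(t)=\int_t^1\frac{ds}{K(s)},\qquad K'(t)=-(\log g)'(r(t))\quad\text{a.e.}
\end{equation}
Hence $K$ is convex and increasing on $[0,1]$, with $K(0)=0$ and $K(1)=g(0^+)\in(0,\infty]$. Conversely, any convex $K$ with $K(0)=0$ that is positive and finite on $(0,1)$ defines a measure of $\mathcal L_n$ through \eqref{rK}. For $n=1$ we have $K(t)=2J(t/2)$. We extend $K$ to a convex function on $\R$ by $0$ for $t<0$ and by $K(1)+K'(1^-)(t-1)\in(0,\infty]$ for $t>1$.

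\begin{definition}[The modulus $\omega_p$]
For $p\in(0,1)$ write $k=K(p)$, $\kappa=K'(p^-)$, $R=r(p)$ and $N=\sqrt{n-1}$. For $h\geq0$ set
$$
\Delta_p(h)=K(p+h)+K(p-h)-2k,\qquad
\Theta_p(h)=\min\left\{\kappa h,\frac{N^2h^2}{kR^2}\right\},\qquad \omega_p=\Delta_p+\Theta_p .
$$
\end{definition}

Both $\Delta_p(h)/h$ and $\Theta_p(h)/h$ are non-decreasing. The affine function $\ell(t)=k+\kappa(t-p)$ lies below $K$. Since $K(0)=0$ and $K\geq0$, it follows that
\begin{equation}\label{basic}
k\leq\kappa p,\qquad \Delta_p(h)\geq\kappa h-k .
\end{equation}

We use the coordinates $x=r(t)\theta$ with $(t,\theta)\in(0,1)\times\Sp$, in which $\mu=dt\otimes\sigma$. The set
$$
C_p=\{|x|>r(p)\}=\{t<p\}
$$
has measure $p$ and perimeter $K(p)$. Give the cylinder $(0,1)\times\Sp$ its product metric. Let $(\nu_t,\nu_\theta)$ be the unit normal to the reduced boundary $\partial^*E$ in the cylinder, and let $\mathcal H=\mathcal H^{n-1}/|\Sp|$. Changing variables,
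\begin{equation}\label{cyl}
P(E)=\int_{\partial^*E}\sqrt{K(t)^2\nu_t^2+r(t)^{-2}|\nu_\theta|^2}\,d\mathcal H .
\end{equation}
When $n=1$ and $0\in\partial^ME$, one has to add $K(1)/2$. In particular, for a Lipschitz function $\tau\colon\Sp\to(0,1)$,
\begin{equation}\label{graph}
P(\{t<\tau(\theta)\})=\int_\Sp\sqrt{K(\tau)^2+r(\tau)^{-2}|\nabla\tau|^2}\,d\sigma .
\end{equation}

We need two facts about the sphere. Perimeters in $\Sp$ are normalized in the same way as $\sigma$.

\begin{lemma}\label{sphere}
\begin{enumerate}
\item[(i)] If $n\geq2$, every Borel set $A\subset\Sp$ has perimeter at least $\frac N2\min\{\sigma(A),1-\sigma(A)\}$.
\item[(ii)] For every $n\geq1$ there is an odd Lipschitz function $\varphi_0\colon\Sp\to[-1,1]$ with $|\nabla\varphi_0|\leq N$ and $\int|\varphi_0|\,d\sigma\geq1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$ take $\varphi_0(\theta)=\theta$. For $n\geq2$ let $c_n=2|S^{n-2}|/|S^{n-1}|=(n-1)\int|\theta_1|\,d\sigma$. The standard bounds $\sqrt{2/(\pi n)}\leq\int|\theta_1|\,d\sigma\leq1/\sqrt n$ give $N/2\leq c_n\leq N$. The isoperimetric profile of the sphere is concave and equals $c_n/2$ at $1/2$, which proves (i). The latitude $\arcsin\theta_1$ is $1$-Lipschitz, and its law has density at most $c_n/2$. Let $\varphi_0$ be $N\arcsin\theta_1$ truncated at $\pm1$. Then $\sigma(|\varphi_0|>u)\geq1-u$ for $u\in(0,1)$, which proves (ii).
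\end{proof}

\section{Slicing and the isoperimetric inequality}\label{sec:iso}

In this section we bound the perimeter of a set from below in terms of its sections. The isoperimetric inequality of \cite{BH,Howe} comes out with a first remainder term.

\subsection{Subsets of a ray}

\begin{lemma}\label{ray}
Let $\psi\colon[0,m]\to[0,\infty]$ be non-decreasing and vanish only at $0$. Let $S\subset(0,m)$, with essential supremum $\tau$ (equal to $0$ if $S$ is null), and put $\pi(S)=\sum_{t\in\partial^MS}\psi(t)$, the boundary being taken in $\R$. For $a\in[0,m]$ let $x=|S\cap(a,m)|$ and $y=|(0,a)\setminus S|$. Then $\pi(S)\geq\psi(\tau)$ and
$$
\pi(S)\geq\begin{cases}\psi(a-y)&\text{if }x=0,\\ \psi(a+x)+\psi(y)&\text{if }x>0.\end{cases}
$$
\end{lemma}

\begin{proof}
We may assume that $S$ is not null and that $\pi(S)<\infty$. Then $S$ is a union of intervals whose endpoints can accumulate only at $0$. If $(\tau',\tau)$ is the last one, $\pi(S)\geq\psi(\tau)+\psi(\tau')$. When $x=0$ we have $\tau\geq|S|=a-y$. When $x>0$ we have $\tau\geq a+x$ and $(0,a)\setminus S\subset(0,\tau']$, so that $\tau'\geq y$.
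\end{proof}

\subsection{Exterior sets}

Let $\mu\in\mathcal L_n$ and $P(E)<\infty$. Denote by $E_\theta\subset(0,1)$ and $E^t\subset\Sp$ the sections of $E$, and put
$$
\tau(\theta)=\operatorname{ess\,sup}E_\theta\in[0,1],\qquad s(t)=\sigma(E^t).
$$
For $n\geq2$ let $P_t$ be the perimeter measure of $E^t$ in $\Sp$. The slicing theorem for sets of finite perimeter (the coarea formula together with Vol'pert's theorem, see \cite{AFP,BCF}) gives, for every Borel function $\chi\geq0$,
\begin{equation}\label{slice}
\begin{aligned}
\int_{\partial^*E}\chi|\nu_t|\,d\mathcal H&=\int_\Sp\ \sum_{t\in(0,1)\cap\partial^ME_\theta}\chi(t,\theta)\,d\sigma,\\
\int_{\partial^*E}\chi|\nu_\theta|\,d\mathcal H&=\int_0^1\int_\Sp\chi(t,\cdot)\,dP_t\,dt .
\end{aligned}
\end{equation}

\begin{definition}[Exterior set]
A set $E$ with $P(E)<\infty$ is \emph{exterior} if $n\geq2$ and $\tau<1$ almost everywhere, or if $n=1$ and $E$ contains no neighborhood of the origin up to a null set.
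\end{definition}

\begin{lemma}\label{dichotomy}
If $P(E)<\infty$, then $E$ or $E^c$ is exterior.
\end{lemma}

\begin{proof}
This is clear for $n=1$, so let $n\geq2$. By \eqref{cyl} and \eqref{slice}, almost every $E_\theta$ has finitely many boundary points in $[1/2,1)$. It therefore either contains or avoids a left neighborhood of $1$. Let $A$ be the set of directions of the first kind. Then $s(t)\to\sigma(A)$ as $t\to1$ outside a null set. By \eqref{cyl}, \eqref{slice} and Lemma \ref{sphere},
$$
\frac N2\int_0^1\frac{\min\{s,1-s\}}{r(t)}\,dt\leq P(E),
\qquad\text{while}\qquad
\int_{1/2}^1\frac{dt}{r(t)}=\int_0^{r(1/2)}\frac{g(r)}r\,dr=\infty .
$$
Hence $\sigma(A)\in\{0,1\}$.
\end{proof}

\begin{proposition}\label{radial}
Let $E$ be exterior, with $\mu(E)=p\in(0,1)$ and $\mu(E\setminus C_p)=h$. Then
\begin{equation}\label{rad}
P(E)\geq K(p)+\Delta_p(h).
\end{equation}
If $n\geq2$, then for every Borel function $a=a(t,\theta)$ with values in $[0,1]$,
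\begin{equation}\label{tilt}
P(E)\geq\int_\Sp\sqrt{1-a(\tau,\theta)^2}\,K(\tau)\,d\sigma+\int_0^1\frac1{r(t)}\int_\Sp a(t,\cdot)\,dP_t\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{ray} to $E_\theta$, with $\psi=K$, $m=1$ and $a=p$. In both cases $\pi(E_\theta)\geq K(p+x)+K(p-y)-K(p)$, and $\int x\,d\sigma=\int y\,d\sigma=h$. Since $E$ is exterior, $P(E)\geq\int\pi(E_\theta)\,d\sigma$. Jensen's inequality now gives \eqref{rad}.

By the Cauchy--Schwarz inequality, the integrand of \eqref{cyl} is at least $\sqrt{1-a^2}K|\nu_t|+a|\nu_\theta|/r$. To obtain \eqref{tilt}, use \eqref{slice} and keep only the boundary point $\tau(\theta)$ on each ray.
\end{proof}

Applying \eqref{rad} to $E$ or to $E^c$, we see that the isoperimetric profile of $\mu$ is $K(\min\{p,1-p\})$. Thus $C_p$ is extremal for $p\leq1/2$.

\section{Quantitative isoperimetric inequality}

By passing to complements, it is enough to consider sets of measure $p\leq1/2$. For such sets, and for $0\leq\lambda\leq2p$, we define
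$$
\delta(E)=P(E)-K(p),\qquad \lambda(E)=\mu(E\triangle C_p),
$$
$$
D(p,\lambda)=\inf\{\delta(E):\mu(E)=p,\ \lambda(E)=\lambda\}.
$$
At $p=1/2$ the asymmetry used in \cite{FPR} is $\min\{\lambda(E),1-\lambda(E)\}$. Since $D(\frac12,\lambda)=D(\frac12,1-\lambda)$, this convention makes no difference.

\subsection{The exact solution on the line}\label{sec:line}

In this subsection $\mu$ need not be symmetric or log-convex. We assume that its density $f\colon\R\to(0,\infty]$ is continuous, non-decreasing on $(-\infty,0]$ and non-increasing on $[0,\infty)$. The distribution function $F$ identifies $\R\cup\{\infty\}$ with the circle $\R/\mathbb Z$, and $\mu$ with Lebesgue measure. The perimeter of a set is the sum over its boundary of the periodic function $J=f\circ F^{-1}$, where $J(0)=0$.

Put $m_1=F(0)$ and $m_2=1-m_1$. A \emph{tail set} is an arc $(-a_2,a_1)$ with $0\leq a_i\leq m_i$. On the line, it is the complement of a closed interval containing the origin. Up to complementation, extremal sets are tail sets; see \cite{BH,RCBM} and Remark \ref{remline}.

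\begin{theorem}\label{line}
Let $C=(-a_2,a_1)$ be a tail set of measure $p\in(0,1)$. Let $L(u)$ be the least perimeter of a tail set of measure $u$ that contains $C$ or is contained in $C$. For $0<h\leq\min\{p,1-p\}$, the least perimeter of a set $E$ with $\mu(E)=p$ and $\mu(E\triangle C)=2h$ is the smallest of the four numbers
\begin{gather*}
J(a_1+h)+J(-a_2+h),\qquad J(a_1-h)+J(-a_2-h),\\
L(p+h)+L(h),\qquad L(1-h)+L(p-h).
\end{gather*}
\end{theorem}

\begin{proof}
The first two numbers are the perimeters of the rotated arcs $C\pm h$. Let $T'\subset C\subset T$ be tail sets realizing $L$. If their measures are $h$ and $p+h$, then $P(T\setminus T')$ is at most the third number. If their measures are $p-h$ and $1-h$, then $P(T'\cup T^c)$ is at most the fourth. All these sets are admissible.

Conversely, let $E$ be admissible, with finite perimeter. The functions $J_1(t)=J(t)$ on $[0,m_1]$ and $J_2(t)=J(-t)$ on $[0,m_2]$ are non-decreasing. Put $S_1=E\cap(0,m_1)$ and $S_2=(-E)\cap(0,m_2)$. Define $\pi_i,\tau_i,x_i,y_i$ as in Lemma \ref{ray}, with $\psi=J_i$ and $a=a_i$. Then $x_1+x_2=y_1+y_2=h$. Since $y_1-(a_2-y_2)=h-a_2$, monotonicity gives
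\begin{equation}\label{merge}
J_1(y_1)+J_2(a_2-y_2)\geq J(-a_2+h).
\end{equation}

\textit{Case 1: $E$ contains no neighborhood of the origin of $\R$.} Then $P(E)=\pi_1(S_1)+\pi_2(S_2)$. If $x_1,x_2>0$, Lemma \ref{ray} gives
$$
P(E)\geq\sum_i\big(J_i(a_i+x_i)+J_i(y_i)\big)\geq L(p+h)+L(h).
$$
If $x_2=0$, then $a_1+h\leq m_1$ and $P(E)\geq J(a_1+h)+J_1(y_1)+J_2(a_2-y_2)$. By \eqref{merge} this is at least the first number. In the same way, $x_1=0$ leads to the second.

\textit{Case 2: $E$ contains a neighborhood of the origin.} Then $P(E)=\pi_1(S_1')+\pi_2(S_2')$, where $S_i'=(0,m_i)\setminus S_i$. Call the index $i$ full if $x_i=m_i-a_i$. By Lemma \ref{ray}, $\pi_i(S_i')\geq J_i(y_i)$ if $i$ is full, and $\pi_i(S_i')\geq J_i(m_i-x_i)+J_i(a_i-y_i)$ otherwise.

If no index is full, $P(E)\geq L(1-h)+L(p-h)$. If only the index $1$ is full, then $m_2-x_2=1-a_1-h$, so $J_2(m_2-x_2)=J(a_1+h)$, and \eqref{merge} gives the first number. If only the index $2$ is full, we get the second. If both are full, then $p+h=1$, $L(1)=0$ and $P(E)\geq L(h)$, which is the third number.
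\end{proof}

\begin{remark}\label{remline}
If $E$ is as in Case 1 and is not a tail set, then $P(E)>J_1(\tau_1)+J_2(\tau_2)$. A tail set of the same measure inside $(-\tau_2,\tau_1)$ then has smaller perimeter. Hence Theorem \ref{line} applies to every extremal set or to its complement.

For $\mu\in\mathcal L_1$ and $C=C_p$, convexity gives $L=K$ on $[0,1)$, and the competitors are those of \cite[Proposition 4.3]{FPR}. When $C$ is a half-line, the two rotated arcs are the sets that appear in \cite{dC}.
\end{remark}

\subsection{Two-sided estimates on the deficit}\label{sec:main}

For $p\leq1/2$ and $c>0$ put $G(p)=K(1-p)-K(p)$ and
$$
\Omega_c(p,\lambda)=\min\left\{\omega_p(c\lambda),\ G(p)+\omega_{1-p}\big(c(2p-\lambda)\big)\right\}.
$$
We can now state the main theorem.

\begin{theorem}\label{main}
Let $n\geq1$ and $\mu\in\mathcal L_n$. For all $p\in(0,1/2]$ and $\lambda\in[0,2p]$,
$$
\frac1{400}\,\Omega_{1/2}(p,\lambda)\leq D(p,\lambda)\leq3\,\Omega_{16}(p,\lambda).
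$$
\end{theorem}

\begin{remark}\label{comments}
Some comments are in order before the proof.
\begin{itemize}
\item[(a)] Each term corresponds to a way of moving the set. Displacing the sphere $\partial C_p$ costs $\Delta_p$ plus the quadratic term of $\Theta_p$. Replacing $C_p$ by an annulus costs $\Delta_p$ plus the linear term. The second entry of $\Omega_c$ describes sets near the centered ball of measure $p$. We have not tried to optimize the numerical constants.

\item[(b)] We have $G(p)\geq K'(p^-)(1-2p)$ and $1-\lambda=(1-2p)+(2p-\lambda)$. So for $n\geq2$ the terms $\Theta$ alone show that \eqref{FPR} holds for every $\mu\in\mathcal L_n$, with a constant depending only on $g$ and $p$. This includes $g(r)=e^{-r}$, for which there is no stability on the line.

\item[(c)] Let $g(r)=\alpha(1+r)^{-1-\alpha}$, so that $K(t)=\alpha t^{1+1/\alpha}$. Both bounds have the same order, and with constants depending only on $\alpha$,
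$$
D(p,\lambda)\asymp\min\Big\{p^{\frac1\alpha-1}\min\{n\lambda^2,p\lambda\},\ 1-2p+\min\{n(2p-\lambda)^2,2p-\lambda\}\Big\}.
$$
For $n=1$ these are the Cauchy distributions of \cite{FPR}. The best constant in \eqref{FPR} is thus of order $p^{1/\alpha-1}$, whereas the one given there is $O(p^{1/\alpha})$.
\end{itemize}
\end{remark}

The lower bound rests on the next proposition, in which $p$ may exceed $1/2$.

\begin{proposition}\label{lower}
Let $\mu\in\mathcal L_n$ and let $E$ be exterior, with $\mu(E)=p\in(0,1)$ and $\mu(E\setminus C_p)=h$. Then $P(E)\geq K(p)+\omega_p(h)/386$.
\end{proposition}

\begin{proof}
Put $d=P(E)-k$. By \eqref{rad} it suffices to prove $\Theta_p(h)\leq385d$, and we may assume $n\geq2$ and $h>0$. If $\kappa h\geq2k$, then \eqref{basic} and \eqref{rad} give $d\geq\kappa h/2$. So assume $\kappa h<2k$, and set $\eta=\Theta_p(h)/(96h)$. Then
\begin{equation}\label{eta}
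96\eta\leq\kappa,\qquad 96\eta\leq\frac{N^2h}{kR^2},\qquad(96\eta)^2\leq\frac{2N^2}{R^2},
\end{equation}
where the third inequality follows by multiplying the first two.

\textit{Step 1: the choice of $a$.} The function $\hat s(t)=\sigma(\tau>t)$ is non-increasing, and $\hat s\geq s$ almost everywhere. Define the non-negative numbers
$$
v=\int_0^1(\hat s-s)\,dt=\int_\Sp\tau\,d\sigma-p,\qquad b=\int_\Sp(K-\ell)(\tau)\,d\sigma .
$$
Thus $v$ is the measure of $\{t<\tau\}\setminus E$. By \eqref{tilt} with $a=0$,
\begin{equation}\label{vb}
\int_\Sp K(\tau)\,d\sigma=k+\kappa v+b\leq k+d .
\end{equation}
Let $z=k/(2\kappa)$, which is at most $p/2$ by \eqref{basic}. On $[p-z,p]$ we have $K\geq\ell\geq k/2$. By \eqref{rK},
\begin{equation}\label{rbound}
r(t)\leq R+\frac{2(p-t)_+}k\leq R+\frac1\kappa\qquad\text{for }t\geq p-z .
\end{equation}
Take $a(t)=2\eta r(t)/N$ for $t\geq p-z$, and $a(t)=0$ otherwise. Since $N\geq1$, \eqref{eta} and \eqref{rbound} give $a\leq(2\sqrt2+2)/96<1$. We insert $a$ in \eqref{tilt}, and use Lemma \ref{sphere} and $\sqrt{1-a^2}\geq1-a^2$. This yields
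\begin{equation}\label{split}
d\geq\kappa v+b+\eta I_1-I_2,
\end{equation}
where
$$
I_1=\int_{p-z}^1\min\{s,1-s\}\,dt,\qquad I_2=\int_\Sp a(\tau)^2K(\tau)\,d\sigma .
$$

\textit{Step 2: the tangential gain.} We claim that
\begin{equation}\label{I1}
I_1\geq\tfrac12\left(h-3v-b/\kappa\right).
\end{equation}
If $\hat s(p)\leq1/2$, then $s\leq1/2$ on $(p,1)$ and $I_1\geq\int_p^1s=h$. Otherwise $\hat s>1/2$ on $(0,p)$, and there $\min\{s,1-s\}\geq(1-\hat s)-(\hat s-s)$. As $1-\hat s$ is non-decreasing,
$$
I_1\geq\int_{p-z}^p(1-\hat s)\,dt-v\geq\frac12\int_{p-2z}^p(1-\hat s)\,dt-v .
$$
Now $\int_0^p(1-\hat s)\geq\int_0^p(1-s)-v=h-v$. Since $K\geq\max\{\ell,0\}$, we also have
$$
\int_0^{p-2z}(1-\hat s)\,dt=\int_\Sp(p-2z-\tau)_+\,d\sigma=\frac1\kappa\int_\Sp(-\ell(\tau))_+\,d\sigma\leq\frac b\kappa .
$$
This proves \eqref{I1}. Since $\eta\leq\kappa/96$, \eqref{split} becomes $d\geq\eta h/2-I_2$.

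\textit{Step 3: the radial loss.} For $t\geq p-z$, \eqref{rbound} and the bound $K\leq k$ on $[0,p]$ give
$$
r(t)^2K(t)\leq2R^2K(t)+\frac{8(p-t)_+^2}k\leq2R^2K(t)+\frac{4(p-t)_+}\kappa .
$$
Moreover $\int(p-\tau)_+\,d\sigma=\int_0^p(1-\hat s)\leq h$. By \eqref{vb} and \eqref{eta},
$$
I_2\leq\frac{8\eta^2R^2}{N^2}(k+d)+\frac{16\eta^2h}{N^2\kappa}\leq\frac{\eta h}{12}+\frac d{576}+\frac{\eta h}6 .
$$
Therefore $\frac{577}{576}d\geq\eta h/4=\Theta_p(h)/384$, and $\Theta_p(h)\leq385d$.
\end{proof}

The upper bound comes from the following construction.

\begin{proposition}\label{upper}
Let $\mu\in\mathcal L_n$, $p\in(0,1/2]$, $q\in\{p,1-p\}$ and $\varepsilon\in[0,p]$. There is a set $A$ with $\mu(A)=q$, $\mu(C_p\setminus A)=\varepsilon$ and
$$
P(A)-K(q)\leq\omega_q(32\varepsilon)+2\big(K(q)-K(p)\big).
$$
\end{proposition}

\begin{proof}
In this proof $k,\kappa,R$ are evaluated at $q$. The annulus $A_0=\{\varepsilon<t<q+\varepsilon\}$ satisfies both constraints. By convexity $K(\varepsilon)\leq k-K(q-\varepsilon)$, so
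$$
P(A_0)-k\leq\Delta_q(\varepsilon)+2\big(k-K(q-\varepsilon)\big)\leq\Delta_q(\varepsilon)+2\kappa\varepsilon .
$$
The first inequality settles the case $\varepsilon\leq q-p$. The second settles the case $\Theta_q(32\varepsilon)=32\kappa\varepsilon$. It also settles the case $16\kappa\varepsilon>k$, because then $\Delta_q(32\varepsilon)\geq\max\{16\kappa\varepsilon,32\Delta_q(\varepsilon)\}$ by \eqref{basic}. We may thus assume that
$$
q-p<\varepsilon\leq\frac k{16\kappa}\leq\frac q{16},\qquad
\Theta_q(32\varepsilon)=\frac{N^2(32\varepsilon)^2}{kR^2}\leq32\kappa\varepsilon\leq2k .
$$
The first chain gives $q<8/15$. Hence the interval $[q-8\varepsilon,q+8\varepsilon]$ lies in $(0,1)$, and on it $K\geq k-8\kappa\varepsilon\geq k/2$. If $n\geq2$, the second chain gives $8\varepsilon\leq kR/2$, so $r\geq R-8\varepsilon/k\geq R/2$ on the same interval.

Let $A=\{t<q+\xi\varphi_0(\theta)\}$, with $\varphi_0$ from Lemma \ref{sphere} and $0\leq\xi\leq8\varepsilon$. Then $\mu(A)=q$. The continuous function $\xi\mapsto\mu(C_p\setminus A)$ vanishes at $0$ and is at least $\xi/4-(q-p)$. We can therefore choose $\xi$ so that it equals $\varepsilon$. Since $\varphi_0$ is odd, \eqref{graph} and the inequality $\sqrt{K^2+y}\leq K+y/(2K)$ give
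$$
P(A)-k\leq\frac12\Delta_q(8\varepsilon)+\frac{256N^2\varepsilon^2}{kR^2}\leq\omega_q(32\varepsilon).
$$
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ have finite perimeter, measure $p$ and asymmetry $\lambda$. If $E$ is exterior, Proposition \ref{lower} gives $\delta(E)\geq\omega_p(\lambda/2)/386$. Otherwise $E^c$ is exterior by Lemma \ref{dichotomy}. It has measure $1-p$, and
\begin{equation}\label{compl}
\mu(E^c\setminus C_{1-p})=\mu(E\cap C_{1-p})\geq\mu(E\cap C_p)=p-\lambda/2 .
\end{equation}
Hence $\delta(E)\geq G(p)+\omega_{1-p}(p-\lambda/2)/386$. This proves the lower bound.

For the upper bound we use Proposition \ref{upper} twice. The choice $q=p$, $\varepsilon=\lambda/2$, $E=A$ gives $D(p,\lambda)\leq\omega_p(16\lambda)$. The choice $q=1-p$, $\varepsilon=p-\lambda/2$, $E=A^c$ gives $D(p,\lambda)\leq3G(p)+\omega_{1-p}(16(2p-\lambda))$.
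\end{proof}

\subsection{Best constants}\label{sec:best}

We first return to the two assertions of \cite[Theorem 4.7]{FPR}.

\begin{corollary}\label{cor}
Let $\mu\in\mathcal L_1$ and $p\in(0,1/2]$.
\begin{enumerate}
\item[(i)] The best constant $c(p)$ in \eqref{FPR} satisfies $\Gamma/28\leq c(p)\leq2\Gamma$, where
$$
\Gamma=\min\left\{\inf_{0<h\leq p}\frac{\Delta_p(h)}{h^2},\ \frac{G(p)}{(1-2p)p^2}\right\}
$$
and the second entry is omitted if $p=1/2$. In particular, $c(p)>0$ if and only if $\liminf_{h\to0^+}\Delta_p(h)/h^2>0$.
\item[(ii)] If $J''\geq M\geq0$ on $(0,1/2)$ in the sense of distributions, every exterior set of measure $p$ satisfies $\delta(E)\geq\frac M4\lambda(E)^2$. The factor $1/4$ is sharp.
\end{enumerate}
\end{corollary}

\begin{remark}
In \cite{FPR}, the inequality in (ii) is proved when $J'$ is concave, $J'(0^+)=0$ and $J(t)\geq(2+\varepsilon)J(t/2)$ for some $\varepsilon\in(0,1)$. The constant there is $\varepsilon M/32$, with $M=J''(1/2^-)=\inf J''$.
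\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) For $\lambda\leq p$, the set $\{t<p+\lambda\theta\}$ has asymmetry $\lambda$ and deficit $\Delta_p(\lambda)/2$, and the bracket in \eqref{FPR} is at least $1/4$. The centered interval of measure $p$ has asymmetry $2p$ and deficit $G(p)$. Hence $c(p)\leq2\Gamma$.

If $E$ is exterior, \eqref{rad} gives $\delta(E)\geq\Gamma\lambda^2/4$, and the bracket is at most $2$. If $E^c$ is exterior, put $\varepsilon=p-\lambda/2$. By \eqref{rad} and \eqref{compl}, $\delta(E)\geq G(p)+\Delta_{1-p}(\varepsilon)$. Since $K$ is non-decreasing, $\Delta_p(\varepsilon)\leq\Delta_{1-p}(\varepsilon)+2G(p)\leq2\delta(E)$. Using $1-\lambda=(1-2p)+2\varepsilon$ and $\lambda\leq2p\leq1$, we find
$$
\Gamma\left[(1-\lambda)^2+(1-2p)\right]\lambda^2\leq\Gamma\left[12(1-2p)p^2+8\varepsilon^2\right]\leq12G(p)+8\Delta_p(\varepsilon)\leq28\,\delta(E).
$$

(ii) Let $h=\lambda/2>0$. Case 1 in the proof of Theorem \ref{line} shows that either $P(E)\geq K(p+h)+K(h)$, or $p+\lambda\leq1$ and $P(E)\geq\frac12[K(p+\lambda)+K(|p-\lambda|)]$. On $[0,1]$, $K$ is the sum of $Mt^2/4$ and a convex non-decreasing function vanishing at $0$. The latter contributes a non-negative amount to the deficit in both cases. The quadratic part contributes $\frac M4(2ph+2h^2)\geq\frac M4\lambda^2$ in the first case and $\frac M4\lambda^2$ in the second. Equality holds for $K(t)=t^2$, $M=4$ and $E=\{t<p+\lambda\theta\}$ with $\lambda\le p$.
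\end{proof}

In higher dimension the exact constant can be identified as the asymmetry tends to zero. The hypothesis on $K$ below holds for almost every $p$, by convexity.

\begin{theorem}\label{limit}
Let $n\geq2$, $\mu\in\mathcal L_n$ and $p\in(0,1/2]$. Assume that $K(t)=\ell(t)+\frac12K''(p)(t-p)^2+o((t-p)^2)$ as $t\to p$. Then
$$
\lim_{\lambda\to0}\frac{D(p,\lambda)}{\lambda^2}=\frac12\inf_\varphi\int_\Sp\left(K''(p)\varphi^2+\frac{|\nabla\varphi|^2}{kR^2}\right)d\sigma,
$$
where $\varphi\in H^1(\Sp)$ satisfies $\int\varphi\,d\sigma=0$ and $\int|\varphi|\,d\sigma=1$.
\end{theorem}

\begin{remark}
The limit lies between $1/2$ and $\pi/4$ times $K''(p)+(n-1)/(kR^2)$. The first bound follows from the Poincar\'e inequality on the sphere, and the second by taking $\varphi$ proportional to $\theta_1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{limit}]
For smooth admissible $\varphi$, the set $\{t<p+\lambda\varphi\}$ has measure $p$ and asymmetry $\lambda$. Expanding \eqref{graph} and using the density of smooth functions, we get the upper bound.

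For the lower bound, take a sequence of sets of measure $p$, with asymmetries $\lambda\to0$ and deficits $d$, along which $d/\lambda^2$ tends to the lower limit. We omit the index. The deficit of a non-exterior set is at least $\omega_{1-p}(p-\lambda/2)/386$, so the sets are eventually exterior. With the notation of \eqref{vb}, $\kappa v+b\leq d=O(\lambda^2)$. Set
$$
V=\frac{\tau-p}\lambda,\qquad u(\theta)=\frac{|E_\theta\cap(p/2,1)|-p/2}\lambda .
$$
The sets $E$ and $\{t<\tau\}$ differ by measure $v$. Hence $\int V\,d\sigma\to0$, $\int|V|\,d\sigma\to1$, and $u-\max\{V,-p/(2\lambda)\}\to0$ in $L^1(\sigma)$.

Let $Y$ be a smooth vector field on $\Sp$. For small $\lambda$ we may use $a=\lambda r(t)|Y(\theta)|\mathbf 1_{\{t>p/2\}}$ in \eqref{tilt}. Since $\int|Y|\,dP_t\geq\int_{E^t}\operatorname{div}Y\,d\sigma$ and $\int_\Sp\operatorname{div}Y\,d\sigma=0$, we get
\begin{equation}\label{dual}
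\frac d{\lambda^2}\geq\frac b{\lambda^2}+\int_\Sp u\operatorname{div}Y\,d\sigma-\int_\Sp\frac{1-\sqrt{1-a(\tau,\theta)^2}}{\lambda^2}\,K(\tau)\,d\sigma .
\end{equation}
When $|Y|\leq1$, the last integral is at most $r(p/2)^2(k+d)$. Thus $u$ is bounded in $BV(\Sp)$, and along a subsequence $u\to\varphi$ in $L^1$.

The truncation of $V$ acts only on $\{\tau<p/2\}$. This set has measure $O(\lambda)$, and on it the truncation changes $V$ by at most $p/(2\lambda)=|u|$. As the functions $u$ are uniformly integrable, $V\to\varphi$ in $L^1$, and almost everywhere along a further subsequence. In particular $\int\varphi\,d\sigma=0$ and $\int|\varphi|\,d\sigma=1$.

Fatou's lemma gives $\liminf b/\lambda^2\geq\frac12\int K''(p)\varphi^2\,d\sigma$. Moreover $\tau\to p$ and $K(\tau)\to k$ in $L^1$, so the last integral in \eqref{dual} tends to $\frac12kR^2\int|Y|^2\,d\sigma$. Therefore
$$
\lim\frac d{\lambda^2}\geq\int_\Sp\left(\frac12K''(p)\varphi^2+\varphi\operatorname{div}Y-\frac12kR^2|Y|^2\right)d\sigma .
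$$
Taking the supremum over $Y$ shows that $\varphi\in H^1(\Sp)$ and gives the lower bound.
\end{proof}

\section{Measures with log-convex tails}\label{sec:tails}

For sets of small measure, log-convexity is needed only near infinity. The objects $g$, $r(t)$, $K$, $C_p$, $\omega_p$ and $D$ are defined as before, and \eqref{cyl} remains valid.

\begin{theorem}\label{tails}
Let $d\mu=w(|x|)\,dx$ be a probability measure on $\R^n$, with $w$ continuous and positive on $[0,\infty)$. Assume that $g(r)=|\Sp|\,r^{n-1}w(r)$ is log-convex on $[\rho,\infty)$ for some $\rho>0$, and that $\log g(r)=o(r)$ as $r\to\infty$. Then there is $p_0=p_0(\mu)>0$ such that, for $0<p\leq p_0$, the set $C_p$ is extremal and
$$
\frac1{400}\,\omega_p(\lambda/2)\leq D(p,\lambda)\leq\omega_p(16\lambda),\qquad0\leq\lambda\leq2p .
$$
\end{theorem}

\begin{remark}
In smooth examples $K''(t)=(\log g)''(r)/g(r)$ at $r=r(t)$. For densities proportional to $(1+|x|)^{-n-\alpha}$ or $(1+|x|^2)^{-(n+\alpha)/2}$, with $\alpha>0$, this gives
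$$
D(p,\lambda)\asymp p^{\frac1\alpha-1}\lambda^2,\qquad p\leq p_0,\quad\lambda\leq2p .
$$
For densities proportional to $e^{-|x|^\alpha}$, with $0<\alpha<1$, it gives
$$
D(p,\lambda)\asymp\frac{\lambda^2}{p\,\log^{1/\alpha}(1/p)},\qquad p\leq p_0,\quad\lambda\leq p/32 .
$$
Here $p_0$ and the implied constants depend on $n$ and $\alpha$. We do not determine the largest possible $p_0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{tails}]
Define $t_0<t_1<1$ by $r(t_0)=\rho$ and $r(t_1)=\rho/2$. By \eqref{rK}, $K$ is convex on $[0,t_0]$, with $K(0)=K'(0^+)=0$. The proof of Proposition \ref{upper} with $q=p$ uses convexity only on $[0,33p]$. It therefore gives the upper bound when $33p\leq t_0$. For the lower bound, let $E$ have finite perimeter, measure $p<t_0$ and asymmetry $\lambda$.

\textit{Step 1: moving the set away from the origin.} Let $B=\{|x|<\rho\}$. On $\overline B$ the density lies between two positive constants. If $p$ is small, then $|E\cap B|\leq|B|/2$, and there is a ball $U$, possibly empty, compactly contained in $\{\rho/2<|x|<\rho\}$ with $\mu(U)=\mu(E\cap B)$. The set $E'=(E\setminus B)\cup U$ has the same measure and asymmetry as $E$.

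Write $P(\cdot\,;Z)$ for the part of the perimeter that lies in $Z$. If $|E\cap B|>0$, the relative isoperimetric inequality and the trace theorem in $B$ \cite{AFP} give
$$
|E\cap B|^{\frac{n-1}n}+\int_{\partial B}\operatorname{tr}(\mathbf 1_{E\cap B})\,d\mathcal H^{n-1}\leq C\,P(E;B),
$$
where the trace is taken from inside and $C=C(\mu,\rho)$. The first term controls $P(U)$, and the second controls the perimeter created on $\partial B$. If $|E\cap B|=0$, then $E'=E$. In both cases
\begin{equation}\label{core}
P(E';\overline B)\leq\Lambda\,P(E;\overline B),\qquad\Lambda=\Lambda(\mu,\rho)\geq1 .
\end{equation}

\textit{Step 2: comparison with a measure of $\mathcal L_n$.} For $\varepsilon\in(0,t_0)$, let $\widetilde K$ equal $K$ on $[0,\varepsilon]$ and be affine with slope $\gamma=K'(\varepsilon^-)$ on $[\varepsilon,1]$. This convex function defines a measure $\widetilde\mu\in\mathcal L_n$, with radius function $\widetilde r$. We have $\widetilde K\leq\gamma$ on $[0,1]$, and hence $\widetilde r\geq(1-t_1)/\gamma$ on $(0,t_1]$. Since $\gamma\to0$ as $\varepsilon\to0$, we can fix $\varepsilon$, independently of $p$ and $E$, so that
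$$
\widetilde K\leq K/\Lambda\quad\text{and}\quad\widetilde r\geq\Lambda r\qquad\text{on }[t_0,t_1].
$$
On $(0,t_0]$ we have $\widetilde K\leq K$ by convexity, and then $\widetilde r\geq r$ by \eqref{rK}.

Let $\widetilde E$ be the set that has, for $\widetilde\mu$, the same coordinates $(t,\theta)$ as $E'$ has for $\mu$. It lies in $\{t<t_1\}$, and it has measure $p$ and asymmetry $\lambda$. By \eqref{cyl} and \eqref{core}, its perimeter satisfies
$$
\widetilde P(\widetilde E)\leq P(E';\R^n\setminus\overline B)+\Lambda^{-1}P(E';\overline B)\leq P(E).
$$
In particular $\widetilde E$ is exterior. For $2p\leq\varepsilon$, Proposition \ref{lower} applied to $\widetilde\mu$ now gives
$$
P(E)-K(p)\geq\frac1{386}\left(\frac{r(p)}{\widetilde r(p)}\right)^2\omega_p(\lambda/2).
$$
Finally, $\widetilde r-r$ is constant on $(0,\varepsilon]$, while $r(p)\to\infty$ as $p\to0$. The ratio $r(p)/\widetilde r(p)$ therefore tends to $1$, and the lower bound follows for small $p$.
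\end{proof}

\end{document}
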